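\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\GL{\mathrm{GL}}
\def\U{\mathrm{U}}
\def\Nm{\mathrm{N}}
\def\Tr{\operatorname{Tr}}
\def\vol{\operatorname{vol}}
\def\Hom{\operatorname{Hom}}
\def\re{\operatorname{Re}}
\def\half{\tfrac12}

\title{Anticyclotomic Rankin--Selberg $p$-adic $L$-functions at non-split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a CM extension. We evaluate the local Ichino--Ikeda integral of $\U(n+1)\times\U(n)$ on ordinary vectors at any $p$-adic place of $F$, whether it is split, inert or ramified in $E$. As an application, we construct the anticyclotomic $p$-adic $L$-function of an ordinary Rankin--Selberg product for $\GL_{n+1}\times\GL_n$ in the definite case, with the Euler factors predicted by Coates and Perrin-Riou. The result holds for all $n$ and all $p$, with no splitting hypothesis.
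\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $p$-adic $L$-function is determined by its interpolation formula, and the delicate part of that formula is the factor at $p$. Coates and Perrin-Riou \cite{CPR} predicted this factor for ordinary motives: it is the inverse $\gamma$-factor of the part of the local Galois representation with small slopes. For anticyclotomic twists of a modular form, the prediction is known however $p$ decomposes in the imaginary quadratic field. In higher rank, the Gan--Gross--Prasad and Ichino--Ikeda conjectures, now theorems for unitary groups, reduce the problem to an integral of matrix coefficients at $p$. At a split place this integral factors through Whittaker models, and the theory of Rankin--Selberg convolutions evaluates it. At an inert or ramified place that factorization is not available. In this paper we evaluate the integral at all places by a single argument.

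\subsection{Main results}

Let $E/F$ be a CM extension with quadratic character $\omega$. Let $V\subset V'$ be totally definite Hermitian spaces of dimensions $n\ge1$ and $n+1$, and put
\[
H=\U(V),\qquad G=\U(V')\times\U(V),
\]
with $H$ embedded diagonally. Let $\pi$ be an everywhere tempered automorphic representation of $G(\A_F)$ with generic base change $\Pi=\Pi_{n+1}\boxtimes\Pi_n$. We write $L(s,\Pi)$ for the Rankin--Selberg $L$-function without its archimedean factors. Fix a prime $p$ and an isomorphism $\C\simeq\overline{\Q}_p$.

Suppose that $\pi$ is ordinary at a place $v\mid p$ (Definition \ref{def:globalord}). Then $\pi_v$ is a quotient of a principal series $I(\chi)$, and $\chi$ gives characters $\mu_{-n},\dots,\mu_n$ of $E_v^\times$, listed by increasing $p$-adic slope. Those with index congruent to $n$ modulo $2$ are the parameters of $\Pi_{n+1,v}$, and the others are the parameters of $\Pi_{n,v}^\vee$. The parameters of the tensor product are therefore the $\mu_i/\mu_j$, with $(i,j)$ in
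\[
\Theta=\{(i,j): |i|,|j|\le n,\ \ i\equiv n,\ \ j\not\equiv n \pmod 2\}.
\]
Let $\Theta^+$ and $\Theta^-$ be the subsets where $i>j$ and $i<j$.

The group $H(F_v)$ acts simply transitively on an open subset of the flag variety. So each compact open subgroup $C\subset H(F_v)$ defines vectors $f_C\in\pi_v$ and $f'_C\in\pi_v^\vee$. For suitable $C$ these are translates of the ordinary vectors. Our first result is a Birch lemma for them; see Theorem \ref{thm:birch} for the normalization of the pairing.

\begin{theorem}\label{thm:A}
There are a constant $c\ne0$ and an element $t_\circ$ of the torus, both independent of $\pi_v$ and $C$, such that
\[
\frac1{\vol(C)^2}\int_{H(F_v)}(hf_C,f'_C)\,dh=\frac{c\,\chi(t_\circ)}{\mathsf a(\chi)}\prod_{(i,j)\in\Theta^+}\gamma(\half,\mu_i/\mu_j).
\]
Here $\mathsf a(\chi)\in\C^\times$ is the product \eqref{eq:a} of the $\gamma$-factors of the positive roots.
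\end{theorem}

Now let $P$ be a non-empty set of places of $F$ above $p$. Let $\Gamma_P$ be the quotient of $\U(1)(\A_F)$ by $\U(1)(F)$ and by the maximal compact subgroups at all places outside $P$. For a character $\xi$ of $\Gamma_P$, put $\tilde\xi(x)=\xi(x/\bar x)$. The Coates--Perrin-Riou factor at $v\in P$ is
\[
\mathcal E_v(\xi)=\prod_{(i,j)\in\Theta^-}\gamma(\half,\tilde\xi_v\mu_i/\mu_j)^{-1}.
\]
Put $\Omega=L(1,\pi,\mathrm{Ad})/\prod_{i=1}^{n+1}L(i,\omega^i)$.

\begin{theorem}\label{thm:B}
Suppose that $\pi$ is ordinary at every $v\in P$, and that $\Hom_{H(F_v)}(\pi_v,\C)\neq0$ for every $v\notin P$. Then there is a unique bounded measure $\mathcal L_P(\Pi)$ on $\Gamma_P$, with values in a finite extension of $\Q_p$, such that
\[
\int_{\Gamma_P}\xi\,d\mathcal L_P(\Pi)=\prod_{v\in P}\mathcal E_v(\xi)\cdot\frac{L^P(\half,\Pi\otimes\tilde\xi)}{\Omega}
\]
for every character $\xi$ of finite order.
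\end{theorem}

The places in $P$ may be split, inert or ramified in $E$, and $p$ may be $2$. The characters $\mu_m$ may be ramified, $\pi_v$ may be Steinberg, and $\xi$ may be trivial. The formula locates the exceptional zeros (Remark \ref{rmk:zeros}). It also shows that one non-vanishing central value forces almost all values in an anticyclotomic $\Z_p$-tower to be non-zero (Corollary \ref{cor:nonvanishing}).

We do not determine the optimal integral normalization of $\mathcal L_P(\Pi)$, nor do we prove that it is always non-zero.

\subsection{Relation to previous literature}

For $n=1$, anticyclotomic measures of this kind go back to Bertolini and Darmon \cite{BD}. An explicit interpolation formula that includes non-split primes is given by Chida and Hsieh \cite{CH}.

In higher rank, the closest work is that of Y.~Liu \cite{Liu} and of D.~Liu and Sun \cite{LS}. Versions in families are due to Hsieh and Yamana \cite{HY} for $n=2$, and to Dimitrakopoulou \cite{Dim}. To our knowledge, the explicit interpolation formulae in these works all require the places in $P$ to split in $E$. At such places one can use the Birch lemma of Kazhdan--Mazur--Schmidt \cite{KMS} and Januszewski \cite{Jan}, or the comparison of Rankin--Selberg and open orbit integrals in \cite{LLSS}. What is new here is the non-split case. We include split places because the same proof covers them.

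Several ingredients are borrowed. Computing the functional equation of an invariant function one simple reflection at a time is the method of Casselman and Shalika. For unramified characters it was applied to Gross--Prasad pairs by Kato--Murase--Sugano \cite{KaMS} and Khoury \cite{Kho}, and to general spherical varieties by Sakellaridis \cite{Sak}. We carry it out for arbitrary characters using beta integrals, including an integral over the Heisenberg group of $\U(3)$. The link between the Ichino--Ikeda integral and the open orbit is familiar for unitary principal series, see \cite[\S6]{SV}. To reach all ordinary representations, we exclude the poles of an Igusa integral by their $p$-adic size. Finally, the tower of level subgroups attached to an open orbit is Loeffler's \cite{Loe}. See \cite{CNR} for its use at both split and inert primes, in the setting of Hilbert modular varieties.

\subsection{Structure of the paper}

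Section 2 describes the open orbit and recalls the beta integral. Section 3 proves the functional equation. Section 4 deduces Theorem \ref{thm:A}. Section 5 constructs measures from periods, and Section 6 proves Theorem \ref{thm:B}.

\section{Preliminaries on unitary groups and their principal series}

Sections 2--4 are local. In them, $F$ is a finite extension of $\Q_p$ with uniformizer $\varpi$ and residue field of order $q$. We let $E$ be a quadratic \'etale $F$-algebra with quadratic character $\omega$, and put $|x|=|\Nm x|_F$ for $x\in E$. For a character $\kappa$ of $E^\times$, put $\kappa^c(x)=\kappa(\bar x)$. The exponent $\re\kappa$ is defined on each field factor by $|\kappa|=|\cdot|^{\re\kappa}$, and inequalities for it are meant on each factor. Congruences between indices are modulo $2$. We identify algebraic groups with their $F$-points.

\subsection{Groups and flags}

Let $V\subset V'$ be Hermitian spaces of ranks $n$ and $n+1$, with forms linear in the first variable. Assume that $G$ is quasi-split, so that the space of even rank is hyperbolic. After scaling the form, Witt's theorem gives an orthogonal basis $e_0,\dots,e_n$ of $V'$ with
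\[
(e_m,e_m)=(-1)^m,\qquad V=\langle e_0,\dots,e_{n-1}\rangle .
\]
Put $v_0=e_0$. For $1\le m\le n$, define the isotropic vectors
\[
v_m=e_m+e_{m-1},\qquad v_m^*=e_m-e_{m-1}.
\]
Then $(v_m,v_{m-1})=(-1)^{m-1}$, and $(v_i,v_j)=0$ if $|i-j|\ge2$.

Let $B=TN$ be the Borel subgroup that stabilizes the flag with basis $v_n,v_{n-2},\dots$ in $V'$ and the flag with basis $v_{n-1},v_{n-3},\dots$ in $V$. Let $\overline N$ be opposite to $N$. The torus $T$ has coordinates $t_0,\dots,t_n\in E^\times$, with $\Nm t_0=1$, defined as follows.
\begin{itemize}
\item If $m\equiv n$, the first component of $t$ multiplies $v_m$ by $t_m$ and $v_m^*$ by $\bar t_m^{-1}$.
\item If $m\not\equiv n$, the second component multiplies $v_m$ by $\bar t_m$ and $v_m^*$ by $t_m^{-1}$.
\end{itemize}
The modulus character is $\delta(t)=\prod_m|t_m|^m$. To a character $\chi(t)=\prod_m\chi_m(t_m)$ we attach the characters
\[
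\mu_0(x)=\chi_0(x/\bar x),\qquad \mu_m=\chi_m,\qquad \mu_{-m}=(\chi_m^c)^{-1}\qquad(1\le m\le n)
\]
of $E^\times$. We call $\chi$ \emph{dominant} if $\re(\mu_i/\mu_j)>0$ whenever $i>j$ and $i\equiv j$.

Let $W$ be the group of permutations of $\{-n,\dots,n\}$ that preserve parity and commute with negation. It acts on characters by permuting the $\mu_m$. If $E$ is a field, $W$ is the Weyl group of $G$. Otherwise it is the subgroup of the Weyl group fixed by the diagram involution. Its Coxeter generators are
\[
s_1=(1,-1),\qquad s_2=(2,-2),\qquad s_m=(m,m-2)(-m,2-m)\quad(3\le m\le n),
\]
and its longest element $w_0$ is negation. In both cases, lengths in the absolute Weyl group add along a reduced word in the $s_m$. We put $\chi'=w_0\chi^{-1}$. The characters attached to $\chi'$ are the $\mu_m^c$.

\subsection{The open orbit}

\begin{lemma}\label{lem:open}
Multiplication $H\times B\to G$ is an open immersion.
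\end{lemma}

\begin{proof}
Let $h\in H\cap B$, over any extension of $F$. It fixes $e_n$. Suppose that it fixes $e_n,\dots,e_m$, with $m\ge1$. Then it preserves $\langle e_0,\dots,e_m\rangle$, which meets the flag containing $v_m$ in the line $Ev_m$. So $hv_m=e_m+he_{m-1}$ is a multiple of $v_m$. As $he_{m-1}$ is orthogonal to $e_m$, we get $he_{m-1}=e_{m-1}$. Hence $h=1$. Finally, $\dim H=n^2=\dim G/B$.
\end{proof}

Define $\tau\colon HB\to T$ by $\tau(htu)=t$ for $h\in H$, $t\in T$ and $u\in N$. We compute $\tau$ by minors. For $g=(g',g'')\in G$, put
\[
c_m=g'v_m\quad(m\equiv n),\qquad c_m=g''v_m\quad(m\not\equiv n),\qquad c_{n+1}=e_n,
\]
where $0\le m\le n$. Let $I_m$ be whichever of $\{m,\dots,n\}$ and $\{m,\dots,n+1\}$ has even size. Consider
\[
\det\big((c_i,c_j)\big),\qquad i,j\in I_m,\quad i\equiv n,\quad j\not\equiv n.
\]
At $g=1$ this matrix is triangular with diagonal entries $\pm1$. Let $\Delta_m(g)$ be the determinant divided by its value at $1$, and put $\Delta_{n+1}=1$. Each $\Delta_m$ is left $H$-invariant and right $N$-invariant, and $\Delta_m(t)=t_m\cdots t_n$. Therefore
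\begin{equation}\label{eq:tau}
\tau_m=\Delta_m/\Delta_{m+1}.
\end{equation}

\subsection{Principal series}

Let $I(\chi)$ be the space of smooth functions on $G$ such that
\begin{equation}\label{eq:ps}
f(gtu)=\chi^{-1}\delta^{-1/2}(t)f(g),
\end{equation}
with $G$ acting by left translation. This is the normalized induction of $\chi$. By Lemma \ref{lem:open}, the invariant pairing of $I(\chi)$ with $I(\chi^{-1})$ can be written as
\[
\langle f,f'\rangle=\int_Hf(h)f'(h)\,dh .
\]
For a compact open subgroup $C\subset H$, let $f_{C,\chi}\in I(\chi)$ be the function supported on $CB$ and equal to $1$ on $C$. We also use the function
\[
\Phi_\chi=(\chi^{-1}\delta^{-1/2})\circ\tau
\]
on $HB$. It satisfies \eqref{eq:ps} and equals $1$ on $H$.

For $w\in W$ with a chosen representative, put
\[
M_wf(g)=\int_{N\cap w\overline Nw^{-1}}f(guw)\,du .
\]
Let $M=M_{w_0}$, for a representative of order $2$. We use the following standard facts \cite[IV.1, IV.3]{Wal}.
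\begin{itemize}
\item The operator $M\colon I(\chi)\to I(w_0\chi)$ converges for dominant $\chi$, and is rational on each orbit of unramified twists.
\item It is regular and non-zero at characters with trivial stabilizer in the Weyl group.
\item Up to the choice of measures and representatives, it factors along a reduced word for $w_0$.
\item It satisfies $\langle Mf,f'\rangle=\langle f,Mf'\rangle$.
\end{itemize}
The last two facts are instances of Fubini's theorem. They hold for measurable functions whenever the integrals converge absolutely.

\subsection{Gamma factors and the beta integral}

Fix a non-trivial additive character $\psi$ of $F$. On an \'etale $F$-algebra $A$ we use $\psi\circ\Tr$, the self-dual measure and Tate's factors $\gamma_A(s,\kappa)$. We write $\gamma=\gamma_E$. Then
\begin{equation}\label{eq:gamma}
\begin{gathered}
\gamma_A(s,\kappa)\gamma_A(1-s,\kappa^{-1})=\kappa(-1),\qquad \gamma(s,\kappa^c)=\gamma(s,\kappa),\\
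\gamma_F(s,\nu)\gamma_F(s,\omega\nu)=\lambda_{E/F}\,\gamma(s,\nu\circ\Nm),
\end{gathered}
\end{equation}
where $\lambda_{E/F}\neq0$ is independent of the character $\nu$ of $F^\times$. If $A$ is a field, $\gamma_A(s,\kappa)$ has a zero exactly when $\kappa|\cdot|^s=1$, and a pole exactly when $\kappa|\cdot|^s=|\cdot|$.

The next lemma is a form of the beta integral of Gelfand and Graev.

\begin{lemma}\label{lem:beta}
Let $A'$ be a quadratic \'etale $A$-algebra. Let $\kappa$ be a character of $A'^\times$ with $\re\kappa>0$ and $\re(\kappa|_A)<1$. Then, with absolute convergence,
\[
\int_{\Tr_{A'/A}x=1}\kappa(x)|x|_{A'}^{-1}\,dx=\frac{\gamma_A(0,\kappa|_A)}{\gamma_{A'}(0,\kappa)} .
\]
\end{lemma}

\begin{proof}
The two inequalities give convergence near the zero divisors and at infinity. Call the integral $J$. Choose a Schwartz function $\phi$ on $A$ such that $\hat\phi$ is supported in $A^\times$ and $\int\hat\phi\,\kappa^{-1}\ne0$. Put $Z=\int_A\phi(a)\kappa(a)|a|_A^{-1}da$. By Tate's functional equation, $\int\hat\phi\,\kappa^{-1}=\gamma_A(0,\kappa|_A)Z$, so $Z\neq0$.

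For a lattice $L\subset A'$, put $\Psi=(\phi\circ\Tr)1_L$. Then
\[
\int_{A'}\hat\Psi\,\kappa^{-1}=\gamma_{A'}(0,\kappa)\int_{A'}\Psi(x)\kappa(x)|x|_{A'}^{-1}dx .
\]
As $L$ exhausts $A'$, the right side tends to $\gamma_{A'}(0,\kappa)JZ$. The function $\hat\Psi$ is the convolution of the measure $\hat\phi(a)\,da$ on $A$ with the Haar probability measure of the dual lattice. So the left side equals $\int_A\hat\phi\,\kappa^{-1}$ for large $L$.
\end{proof}

\section{A functional equation on the open orbit}

For functions of $\chi$, write $X\doteq Y$ if $X(\chi)=c\,\chi(t)Y(\chi)$ for some $c\in\C^\times$ and $t\in T$ independent of $\chi$.

If $b_w(\chi)=M_w\Phi_\chi(1)$ converges absolutely, then $H$-invariance and \eqref{eq:ps} give
\[
M_w\Phi_\chi=b_w(\chi)\Phi_{w\chi}\quad\text{on }HB.
\]

\subsection{Three integrals of rank one}

\begin{proposition}\label{prop:rankone}
Suppose that all the $\re\mu_i$ are sufficiently close to $0$, and that $\re(\mu_m/\mu_{m-2})>0$. Then $b_{s_m}(\chi)$ converges absolutely, and
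\begin{align*}
b_{s_m}(\chi)&\doteq\frac{\gamma(\half,\mu_m/\mu_{m-1})\,\gamma(\half,\mu_{m-1}/\mu_{m-2})}{\gamma(0,\mu_m/\mu_{m-2})}\qquad(m\ge3),\\
b_{s_1}(\chi)&\doteq\frac{\gamma(\half,\mu_1/\mu_0)}{\gamma_F(0,\mu_1|_F)},\\
b_{s_2}(\chi)&\doteq\frac{\gamma(\half,\mu_2/\mu_1)\,\gamma(\half,\mu_2/\mu_{-1})}{\gamma(0,\mu_2/\mu_0)\,\gamma_F(0,\omega\mu_2|_F)} .
\end{align*}
\end{proposition}

\begin{proof}
The closure of the Schubert cell of $s_m$ contains the base point, so $us_m\in HB$ for almost all $u$. We compute $\tau(us_m)$ from \eqref{eq:tau} when $m\equiv n$. When $m\not\equiv n$, all the minors are conjugated, and conjugating the variables gives the same integral.

\emph{The case $m\ge3$.} We may take $us_m$ to send $v_m$ to $v_{m-2}+xv_m$ and $v_{m-2}$ to $v_m$, with $x\in E$. Then $\Delta_k=1$ for $k>m$, and $\Delta_k=-1$ for $k\le m-2$. Since $v_{m-2}$ is orthogonal to $c_j$ for $j>m$, we have $\Delta_m=x$. Expanding along $c_{m-1}$ gives
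\[
\Delta_{m-1}=\frac{(v_{m-2}+xv_m,v_{m-1})}{(v_m,v_{m-1})}=x-1 .
\]
Hence
\[
b_{s_m}(\chi)\doteq\int_E\frac{\mu_{m-1}}{\mu_m}(x)\,\frac{\mu_{m-2}}{\mu_{m-1}}(1-x)\,\frac{dx}{|x|^{1/2}|1-x|^{1/2}} .
\]
Apply Lemma \ref{lem:beta} with $A=E$ and $A'=E\times E$, and then \eqref{eq:gamma}.

\emph{The case $m=1$.} Take $s_1v_1=\half v_1^*$. Then $us_1v_1=\alpha e_1-\bar\alpha e_0$, where $\alpha$ runs over the elements of trace $1$. We find $\Delta_1=\alpha$ and $\Delta_0=-\bar\alpha$, and the other minors are $1$. Hence
\[
b_{s_1}(\chi)\doteq\int_{\Tr\alpha=1}\frac{\mu_0}{\mu_1}(\alpha)\,|\alpha|^{-1/2}d\alpha=\frac{\gamma_F(1,\mu_1^{-1}|_F)}{\gamma(\half,\mu_0/\mu_1)},
\]
by Lemma \ref{lem:beta} with $A=F$ and $A'=E$, because $\mu_0|_F=1$. Now use \eqref{eq:gamma}.

\emph{The case $m=2$.} Take $s_2v_2=-\half v_2^*$ and $s_2e_0=e_0$. As $u$ runs over the Heisenberg group, the vector $us_2v_2=a_0e_0+a_1e_1+a_2e_2$ runs once over the solutions of
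\[
a_1=1+a_2,\qquad \Nm a_0=1+\Tr a_2 .
\]
The vector $us_2e_0$ is orthogonal to it, and so equals $e_0+\bar a_0v_2$. Put $z=a_2$ and $y=a_1-a_0$. Then $\Delta_k=1$ for $k>2$, and
\[
\Delta_2=z,\qquad\Delta_1=y,\qquad
\Delta_0=\det\begin{pmatrix}1-\bar a_0&\bar a_0\\ a_0-a_1&a_2\end{pmatrix}=-\bar y .
\]
In these coordinates the group is the hypersurface $\Nm(z-y)=\Tr y$. Its Haar measure is the quotient of $dy\,dz$ by the defining equation. Thus
\[
b_{s_2}(\chi)\doteq\int_{\Nm(z-y)=\Tr y}\frac{\mu_1}{\mu_2}(z)\,\frac{\mu_0}{\mu_1}(y)\,|yz|^{-1/2}.
\]

Substitute $z=(1-x)y$. The defining equation becomes $\Nm y\cdot(\Nm x-\Tr y^{-1})=0$, and the factor $\Nm y$ cancels the Jacobian $|y|$. Next write $y^{-1}=\Nm(x)\alpha$ with $\Tr\alpha=1$. Inversion contributes $|y|^2=|x|^{-4}|\alpha|^{-2}$, and rescaling the affine line contributes $|x|$. So the measure is $|x|^{-3}|\alpha|^{-2}dx\,d\alpha$. With $\nu=\mu_2/\mu_0$, the integral separates as
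\[
\int_{\Tr\alpha=1}\nu(\alpha)\frac{d\alpha}{|\alpha|}\cdot\int_E\nu(\Nm x)\,\frac{\mu_1}{\mu_2}(1-x)\,\frac{dx}{|x|\,|1-x|^{1/2}} .
\]
Lemma \ref{lem:beta} applies to both factors. Since $\nu\circ\Nm=\mu_2/\mu_{-2}$, their product is
\[
\frac{\gamma_F(0,\nu|_F)}{\gamma(0,\nu)}\cdot\frac{\gamma(\half,\mu_1/\mu_{-2})}{\gamma(0,\nu\circ\Nm)\,\gamma(\half,\mu_1/\mu_2)} .
\]
We conclude by \eqref{eq:gamma}, using $\nu|_F=\mu_2|_F$ and $(\mu_1/\mu_{-2})^c=\mu_2/\mu_{-1}$.
\end{proof}

\subsection{The long element}

For $\theta=(i,j)\in\Theta$, put $\gamma_\theta(\chi)=\gamma(\half,\mu_i/\mu_j)$ and $-\theta=(-i,-j)$. By \eqref{eq:gamma},
\begin{equation}\label{eq:sign}
\gamma_\theta(\chi)\gamma_{-\theta}(\chi)=(\mu_i/\mu_j)(-1)\doteq1 .
\end{equation}
Define
\begin{equation}\label{eq:a}
\mathsf g(\chi)=\prod_{\theta\in\Theta^+}\gamma_\theta(\chi),\qquad
\mathsf a(\chi)=\prod_{\substack{|j|<i\le n\\ i\equiv j}}\gamma(0,\mu_i/\mu_j)\prod_{i=1}^n\gamma_F(0,\omega^{i+1}\mu_i|_F).
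\end{equation}
Both are unchanged when $\chi$ is replaced by $\chi'$.

\begin{theorem}\label{thm:fe}
If $\chi$ is dominant and all the $\re\mu_i$ are sufficiently close to $0$, then $b_{w_0}(\chi)$ converges absolutely and
\[
b_{w_0}(\chi)\doteq\mathsf g(\chi)/\mathsf a(\chi).
\]
\end{theorem}

\begin{proof}
Factor $M$ along a reduced word. Proposition \ref{prop:rankone} applies at each step. Applying it first to $|\chi|$ gives absolute convergence. Each positive root is inverted exactly once along the word, so the denominators multiply to $\mathsf a(\chi)$.

For the numerators, put
\[
g_w(\chi)=\prod_{\theta\in\Theta^+,\ w\theta\in\Theta^-}\gamma_\theta(\chi).
\]
The pairs $(i,j)$ and $(-j,-i)$ give the same $\gamma$-factor, and if $i\not\equiv j$ then exactly one of them lies in $\Theta$. Up to this symmetry, the pairs of opposite parity inverted by the generators are as follows:
\[
s_m\ (m\ge3):\ (m,m-1),\ (m-1,m-2);\qquad s_1:\ (1,0);\qquad s_2:\ (2,1),\ (2,-1).
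\]
So the numerators in Proposition \ref{prop:rankone} are the $g_{s_m}(\chi)$.

It remains to check that $g_{w'}(w\chi)g_w(\chi)\doteq g_{w'w}(\chi)$. The extra factors on the left are indexed by the $\theta$ for which $(\theta,w\theta,w'w\theta)$ has signs $(+,-,+)$ or $(-,+,-)$. Negation exchanges these two sets, so \eqref{eq:sign} applies. The numerators therefore multiply to $g_{w_0}=\mathsf g$.
\end{proof}

\section{Local periods of ordinary vectors}

\subsection{Ordinary characters}

Write $|\cdot|_p$ for the absolute value on $\C\simeq\overline\Q_p$.

\begin{definition}\label{def:ord}
Let $\lambda$ be the highest weight, relative to $B$, of an irreducible algebraic representation of $\mathrm{Res}_{F/\Q_p}G$ over $\overline\Q_p$ that has a non-zero $H$-invariant linear form. A character $\chi$ of $T$ is \emph{ordinary of weight $\lambda$} if
\[
|\chi\delta^{1/2}(t)|_p=|\lambda(t)|_p\qquad\text{for all }t\in T.
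\]
\end{definition}

Twisting by a character of finite order preserves this condition. If $\chi$ is ordinary of weight $\lambda$, then $\chi'$ is ordinary of weight $w_0\lambda^{-1}$.

\begin{lemma}\label{lem:slopes}
Let $\chi$ be ordinary.
\begin{enumerate}
\item For every compact set $Q\subset G$, the function $|\Phi_\chi|_p^{-1}$ is bounded on $Q\cap HB$.
\item The factors of $\mathsf g(\chi)$ are finite. The factors of $\mathsf a(\chi)$ are finite and non-zero.
\item The operator $M$ is regular at $\chi$, and its image $\pi(\chi)$ is the unique irreducible quotient of $I(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell$ be the invariant form and $x_\lambda$ a highest weight vector. On $HB$ we have $\ell(gx_\lambda)=\lambda(\tau(g))\,\ell(x_\lambda)$. As $HB$ is Zariski dense, $\ell(x_\lambda)\neq0$. So $|\Phi_\chi|_p^{-1}=|\lambda\circ\tau|_p$ extends continuously to $G$.

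(2) For each $\Q_p$-algebra map $\sigma\colon E\to\overline\Q_p$, the algebraic representation has a factor that is a representation of $\GL(V'_\sigma)\times\GL(V_\sigma^\vee)$. Write its highest weights as $(k_{\sigma,n},k_{\sigma,n-2},\dots)$ and $(k_{\sigma,n-1},k_{\sigma,n-3},\dots)$. By the branching law for $\GL_n\subset\GL_{n+1}$, the existence of $\ell$ means that
\[
k_{\sigma,n}\ge k_{\sigma,n-1}\ge\dots\ge k_{\sigma,-n}.
\]
Definition \ref{def:ord} reads
\begin{equation}\label{eq:slopes}
|\mu_m(x)|_p=\prod_\sigma|\sigma(x)|_p^{\,k_{\sigma,m}+m/2}.
\end{equation}
Let $x$ be a uniformizer of a field factor of $E$. Then $(\mu_i/\mu_j)(x)$ has positive $p$-adic valuation whenever $i>j$, while $|x|$ has negative valuation. So $\mu_i/\mu_j$ is not $1$, $|\cdot|^{1/2}$ or $|\cdot|$ on any factor. The same holds for $\omega^{i+1}\mu_i|_F$ when $i\geq1$, because $\mu_i\circ\Nm=\mu_i/\mu_{-i}$. This proves (2).

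(3) By \eqref{eq:slopes}, $\chi$ has trivial stabilizer in the Weyl group. So $M$ is regular and non-zero at $\chi$. The Jacquet module of $I(\chi)$ is a sum of distinct characters, so $\Hom_G(I(\chi),I(w_0\chi))=\C M$.

Let $\pi$ be an irreducible quotient of $I(\chi)$. Then $\pi^\vee\subset I(\chi^{-1})$. By Casselman's duality, $w_0\chi$ occurs in the normalized Jacquet module of $\pi$. Hence $\pi$ embeds in $I(w_0\chi)$, and it is the image of $M$.
\end{proof}

By duality, $\pi(\chi)^\vee$ is a quotient of $I(\chi')$. The pairing of $\pi(\chi)$ with its contragredient is induced by $\langle Mf,f'\rangle$.

\subsection{Poles of the open orbit integral}

If $\chi$ is not unitary, as for the Steinberg representation, the integral of a section over $H$ need not converge. We regularize it. Choose an $F$-basis of $V$, and let $\|h\|$ be the maximum of $1$ and the absolute values of the entries of $h\in H$.

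\begin{lemma}\label{lem:igusa}
Let $\chi_\circ$ be ordinary, and let $\chi$ range over its unramified twists. Let $f_\chi\in I(\chi^{-1})$ be a family fixed by a common open subgroup, whose values are rational in $\chi$ and regular at $\chi_\circ$. Then
\[
\int_Hf_\chi(h)\|h\|^{-z}dh
\]
converges absolutely for large $\re z$. It is a rational function of $(\chi,q^{-z})$, and it is regular at $(\chi,z)=(\chi_\circ,0)$.
\end{lemma}

\begin{proof}
View $H$ as an open subset of $G/B$. By resolution of singularities, there is a smooth projective $F$-variety $Y\to G/B$ with the following properties.
\begin{itemize}
\item The map is an isomorphism over $H$, and $Y\smallsetminus H$ is a strict normal crossing divisor.
\item The embedding $H\to\mathbb P(\mathrm{End}_F(V)\oplus F)$ extends to $Y$.
\end{itemize}
Near a point of $Y(F)$, choose coordinates $x_i$ in which the boundary is $x_1\cdots x_e=0$. Choose also a local algebraic lift $g(y)\in G$ of $Y\to G/B$. The map $\tau\circ g$ is regular off the boundary, so
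\[
\tau(g(y))=t(y)\prod_{i\le e}\beta_i(x_i),
\]
where $t$ is regular and the $\beta_i$ are cocharacters of $T$ defined over $F$.

On a small polydisc, a smooth density on $G/B$ pulls back to a constant times $\prod_{i\le e}|x_i|_F^{d_i-1}dx$, with $d_i\ge1$. Since $H$ is closed in $\mathrm{End}_F(V)$, the function $\|h\|$ is a constant times $\prod_{i\le e}|x_i|_F^{-a_i}$, with $a_i\ge1$. After shrinking the polydisc, $f_\chi(g(y))$ and $\chi\delta^{1/2}(t(y))$ are independent of $y$.

The measure $f_\chi(h)\,dh$ is the density $f_\chi\Phi_\chi$ on $G/B$. So the polydisc contributes a rational function that is regular at $(\chi_\circ,0)$, multiplied by
\[
\prod_{i\le e}\int_{|x_i|_F\le q^{-r}}\rho_i(x_i)\,|x_i|_F^{a_iz}\,d^\times x_i,
\qquad
\rho_i=\big((\chi^{-1}\delta^{-1/2})\circ\beta_i\big)\cdot|\cdot|_F^{d_i}.
\]
The $i$-th factor converges for large $\re z$. It is either zero or a monomial divided by $1-\rho_i(\varpi)q^{-a_iz}$.

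Now take $\chi=\chi_\circ$ and let $x_i$ tend to $0$ with the other coordinates fixed. Lemma \ref{lem:slopes}(1) gives $|\chi_\circ\delta^{1/2}(\beta_i(\varpi))|_p\le1$. Hence
\[
|\rho_i(\varpi)|_p\ge|q^{-d_i}|_p>1,
\]
and the denominator does not vanish at $(\chi_\circ,0)$. The same computation applies after inserting a locally constant cutoff. Since $Y(F)$ is compact, a partition of unity finishes the proof.
\end{proof}

\subsection{The Birch lemma}

Matrix coefficients of tempered representations of $G$ are absolutely integrable over $H$ \cite{Har,BP}. The following is the precise form of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:birch}
There are $c\in\C^\times$ and $t_\circ\in T$ with the following property. For every ordinary $\chi$ such that $\pi(\chi)$ is tempered, and every compact open subgroup $C\subset H$,
\[
\int_H\langle hMf_{C,\chi},f_{C,\chi'}\rangle\,dh=\vol(C)^2\,c\,\chi(t_\circ)\,\frac{\mathsf g(\chi)}{\mathsf a(\chi)} .
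\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:fe}, we can choose $c$ and $t_\circ$ so that $b_{w_0}(\chi')=c\,\chi(t_\circ)\,\mathsf g(\chi)/\mathsf a(\chi)$ in the range of that theorem. Define $\|\cdot\|$ using a basis of a lattice stable under $C$.

Call the given character $\chi_\circ$, and let $\chi$ range over its unramified twists. Put
\[
Z(\chi,z)=\int_H(Mf_{C,\chi})(h)\,\|h\|^{-z}dh .
\]
Here $Mf_{C,\chi}\in I(\chi'^{-1})$. By Lemma \ref{lem:slopes}(3), and by Lemma \ref{lem:igusa} applied to $\chi_\circ'$, the function $Z$ is rational and regular at $(\chi_\circ,0)$.

Suppose first that $\chi$ is dominant and close to the unitary characters. Then so is $\chi'$. By Theorem \ref{thm:fe} and Fubini's theorem, we have
\[
\int_HMf_{C,\chi}(h)\,dh=\langle Mf_{C,\chi},\Phi_{\chi'}\rangle=\langle f_{C,\chi},M\Phi_{\chi'}\rangle=\vol(C)\,b_{w_0}(\chi'),
\]
with absolute convergence. These $\chi$ form a non-empty open set. Therefore
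\begin{equation}\label{eq:Z}
Z(\chi,0)=\vol(C)\,c\,\chi(t_\circ)\,\mathsf g(\chi)/\mathsf a(\chi)
\end{equation}
as rational functions. By Lemma \ref{lem:slopes}(2), we may evaluate the right side at $\chi_\circ$ factor by factor.

Now take $\chi=\chi_\circ$. As $\|\cdot\|$ is right $C$-invariant, for large $\re z$ we have
\[
\int_H\langle h^{-1}Mf_{C,\chi},f_{C,\chi'}\rangle\|h\|^{-z}dh=\int_H\int_CMf_{C,\chi}(hx)\|h\|^{-z}dx\,dh=\vol(C)\,Z(\chi,z).
\]
Since $\pi(\chi)$ is tempered, the left side is holomorphic for $\re z>0$ and continuous for $\re z\ge0$. So the identity holds at $z=0$, and \eqref{eq:Z} gives the result.
\end{proof}

\begin{corollary}\label{cor:twist}
Fix $\chi$ as in Theorem \ref{thm:birch}. There are $c_\chi\in\C^\times$ and $x_\circ\in\U(1)(F)$ with the following property. For every finite order character $\xi$ of $\U(1)(F)$, and every $C$ with $\xi(\det C)=1$,
\[
\frac1{\vol(C)^2}\int_H\langle hMf_{C,\chi},f_{C,\chi'}\rangle\,\xi(\det h)\,dh=c_\chi\,\xi(x_\circ)\prod_{(i,j)\in\Theta^-}\gamma(\half,\tilde\xi\mu_i/\mu_j)^{-1}.
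\]
\end{corollary}

\begin{proof}
View $\xi$ as a character of $G$ through the determinant of $\U(V')$. Then
\[
f_{C,\chi\xi}=\xi^{-1}f_{C,\chi},\qquad f_{C,(\chi\xi)'}=\xi f_{C,\chi'} .
\]
So the integral is $\xi(w_0)$ times that of Theorem \ref{thm:birch} for $\chi\xi$. Passing from $\chi$ to $\chi\xi$ multiplies $\mu_i$ by $\tilde\xi$ for $i\equiv n$, and leaves the other $\mu_j$ unchanged. Since $\tilde\xi|_F=1$, it changes neither $\mathsf a(\chi)$ nor the signs in \eqref{eq:sign}.
\end{proof}

\section{A $p$-adic tower of level subgroups and its measures}

We return to the global notation of the introduction. Write $G_v=G(F_v)$, $H_v=H(F_v)$ and $[H]=H(F)\backslash H(\A_F)$.

\subsection{Ordinary automorphic representations}

The group $G_\infty$ is compact, so $\pi_\infty$ is the restriction of an irreducible algebraic representation $R$ of $\mathrm{Res}_{F/\Q}G$. Through $\C\simeq\overline\Q_p$ we have $R=\bigotimes_{v\mid p}R_v$. We assume that $R$ contains a non-zero $H$-invariant vector $x_H$. This is part of the hypothesis of Theorem \ref{thm:B}.

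\begin{definition}\label{def:globalord}
We say that $\pi$ is \emph{ordinary at $v\mid p$} if $G_v$ is quasi-split and $\pi_v\simeq\pi(\chi_v)$, where $\chi_v$ is ordinary for the highest weight $\lambda_v$ of $R_v^\vee$.
\end{definition}

This is near ordinarity in the sense of Hida, expressed through the principal series: the eigenvalues of the normalized $U_p$-operators are the values of $\chi_v\delta^{1/2}\lambda_v^{-1}$. If $\pi$ is ordinary at $v$, then so is $\pi^\vee$, with character $\chi_v'$.

From now on $\pi$ is ordinary at every $v\in P$. The symbols $B$, $T$, $\chi$, $\lambda$ and $I(\chi)$ denote products over $P$.

\subsection{The tower}

Let $\eta\in T$ have coordinates $t_m=p^{-m}$. Conjugation by $\eta$ contracts $\overline N$ and expands $N$. Choose a compact open subgroup $K=\overline N_0T_0N_0$ of $G_P$ with an Iwahori factorization, such that
\[
\eta\overline N_0\eta^{-1}\subset\overline N_0,\qquad \eta^{-1}N_0\eta\subset N_0,\qquad\chi|_{T_0}=\chi'|_{T_0}=1 .
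\]
Put
\[
B_0=T_0N_0,\qquad \overline N_r=\eta^r\overline N_0\eta^{-r},\qquad K_r=K\cap\eta^rK\eta^{-r}=\overline N_rB_0,\qquad C_r=H_P\cap K_r .
\]
Let $f_0\in I(\chi)$ be supported on $\overline N_0B$ and equal to $1$ on $\overline N_0$. It is an eigenvector of the operator $\sum_{u\in\overline N_0/\overline N_1}u\eta$, with eigenvalue $\alpha=\chi\delta^{1/2}(\eta)$.

\begin{lemma}\label{lem:tower}
The groups $C_r$ decrease to $\{1\}$. For large $r$, we have
\[
\alpha^{-r}\eta^rf_0=f_{C_r,\chi}=\sum_{h\in C_r/C_{r+1}}hf_{C_{r+1},\chi}.
\]
\end{lemma}

\begin{proof}
The intersection of the $C_r$ is $H_P\cap B_0=\{1\}$. By Lemma \ref{lem:open}, $C_0B_0$ is a neighbourhood of $1$, so it contains $\overline N_r$ for large $r$. Then $K_r=C_rB_0$. The function $\alpha^{-r}\eta^rf_0$ is supported on $\overline N_rB=C_rB$ and equals $1$ on $K_r$. This proves the first equality. The second is clear on restriction to $H_P$.
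\end{proof}

\subsection{Measures from periods}

Fix a vector $\varphi^P$ in the restricted product of the $\pi_v$ over finite $v\notin P$. Let $\varphi_r\in\pi$ be the automorphic form corresponding to $x_H\otimes Mf_{C_r,\chi}\otimes\varphi^P$.

\begin{proposition}\label{prop:measure}
For a locally constant function $\phi$ on $\Gamma_P$, the number
\[
\vartheta(\phi)=\frac1{\vol(C_r)}\int_{[H]}\varphi_r(h)\,\phi(\det h)\,dh
\]
is independent of $r$ for large $r$. It defines a bounded measure $\vartheta$ on $\Gamma_P$, with values in a finite extension of $\Q_p$.
\end{proposition}

\begin{proof}
For large $r$, the function $\phi\circ\det$ is $C_r$-invariant. Lemma \ref{lem:tower} then gives the independence of $r$.

Let $\mathbf f\colon G(\A_{F,f})\to R^\vee$ be the function whose value at $g$ sends $x\in R$ to $(x\otimes Mf_0\otimes\varphi^P)(g)$. It satisfies $\mathbf f(\gamma g)=\gamma\mathbf f(g)$ for $\gamma\in G(F)$. So
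\[
\hat{\mathbf f}(g)=g_p^{-1}\mathbf f(g)
\]
is a function on the compact space $G(F)\backslash G(\A_{F,f})$. It is equivariant under an open subgroup, so it is bounded and defined over a finite extension of $\Q_p$. For $h\in H(\A_{F,f})$, Lemma \ref{lem:tower} and the invariance of $x_H$ give
\[
\varphi_r(h)=\alpha^{-r}\langle x_H,\mathbf f(h\eta^r)\rangle=\alpha^{-r}\langle x_H,\eta^r\,\hat{\mathbf f}(h\eta^r)\rangle .
\]
The element $\eta$ acts semisimply on $R^\vee$. The largest $p$-adic absolute value of its eigenvalues is $|\lambda(\eta)|_p=|\alpha|_p$. Hence $|\varphi_r(h)|_p$ is bounded independently of $r$ and $h$.

Let $C^P$ be a compact open subgroup of $H(\A_{F,f}^P)$ that fixes $\varphi^P$. Since $H_\infty$ is compact, we can take $C^P$ so small that $H_\infty C^PC_0$ acts freely on $[H]$. Then
\[
\vartheta(\phi)=\vol(H_\infty C^P)\sum_{h\in[H]/H_\infty C^PC_r}\varphi_r(h)\,\phi(\det h),
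\]
and the ultrametric inequality shows that $\vartheta$ is bounded.
\end{proof}

The same construction for $\pi^\vee$, using the image of $f_{C_r,\chi'}$, gives forms $\varphi_r'$ and a measure $\vartheta'$.

\section{Anticyclotomic $p$-adic $L$-functions}

\subsection{The period formula}

For $\varphi_v\in\pi_v$ and $\varphi_v'\in\pi_v^\vee$, put
\[
J_v(\xi;\varphi_v,\varphi'_v)=\int_{H_v}(h\varphi_v,\varphi_v')\,\xi_v(\det h)\,dh .
\]
Let $S$ be a finite set containing $P$, the archimedean places, and all places where the data are ramified. We take spherical vectors outside $S$. We use three known results.

\begin{enumerate}
\item \emph{The Ichino--Ikeda formula} \cite{BLZZ,BCZ}, applied to $\pi\otimes(\xi\circ\det_{V'})$. For factorizable $\varphi\in\pi$ and $\varphi'\in\pi^\vee$,
\[
\int_{[H]}\varphi\,\xi(\det h)\,dh\int_{[H]}\varphi'\,\xi^{-1}(\det h)\,dh=c_\pi\,L^S(\half,\Pi\otimes\tilde\xi)\prod_{v\in S}J_v(\xi;\varphi_v,\varphi_v').
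\]
The constant $c_\pi\ne0$ involves only the measures, the pairings, the adjoint $L$-value, the values $L^S(i,\omega^i)$ and the number of isobaric summands of $\Pi$. None of these changes under the twist, so $c_\pi$ is independent of $\xi$.

\item \emph{Local non-vanishing} \cite{BP}. If $\pi_v$ is tempered and $\Hom_{H_v}(\pi_v,\C)\ne0$, then $J_v(1;\cdot,\cdot)$ is not identically zero.

\item \emph{Split places.} If $v$ splits, then $J_v$ is a non-zero constant, independent of $\xi$, times the product of the Rankin--Selberg integrals at $s=\half$ for $\pi_v\otimes\xi_v$ and for its contragredient (\cite[\S18.4]{SV}, \cite{Zha}). By \cite{JPSS}, there are vectors whose Rankin--Selberg integrals equal the $L$-factors for all $s$. So we can choose $\varphi_v$ and $\varphi_v'$ such that
\[
J_v(\xi;\varphi_v,\varphi_v')=L(\half,\Pi_v\otimes\tilde\xi_v)
\]
for all unramified unitary $\xi_v$.
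\end{enumerate}

\subsection{The interpolation formula}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first choose the vectors at $v\in S\smallsetminus P$. If $v$ is split, then $\xi_v$ is unramified, and we use (3). Otherwise $\U(1)(F_v)$ is compact, so $\xi_v=1$. At a finite such place we use (2) to make $J_v$ a non-zero constant. At the archimedean places we take the $H$-invariant vectors, and $J_v$ is again a non-zero constant.

Let $\vartheta$ and $\vartheta'$ be the resulting measures. Given $\xi$, apply (1) to $\varphi_r$ and $\varphi'_r$ for large $r$, and divide by $\vol(C_r)^2$. Corollary \ref{cor:twist} evaluates the integrals at the places in $P$. We obtain
\[
\vartheta(\xi)\,\vartheta'(\xi^{-1})=c_1\,\xi(x_1)\prod_{v\in P}\mathcal E_v(\xi)\cdot L^P(\half,\Pi\otimes\tilde\xi),
\]
where $c_1\in\C^\times$ and $x_1\in\Gamma_P$ are independent of $\xi$. Let $\check\vartheta'$ be the image of $\vartheta'$ under inversion. Then
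\[
\mathcal L_P(\Pi)=(c_1\Omega)^{-1}\,[x_1^{-1}]*\vartheta*\check\vartheta'
\]
has the required values. It is bounded by Proposition \ref{prop:measure}. It is unique because the characters of finite order span the locally constant functions.
\end{proof}

\begin{remark}\label{rmk:zeros}
The factor $\mathcal E_v(\xi)$ is always finite, by Lemma \ref{lem:slopes}(2) and \eqref{eq:sign}. It vanishes exactly when, for some $(i,j)\in\Theta^-$, the character $\tilde\xi_v\mu_i/\mu_j$ equals $|\cdot|^{1/2}$ on a field factor of $E_v$. By \eqref{eq:slopes}, this forces $j=i+1$. In particular, there are no exceptional zeros at $v$ when $\chi_v$ is unitary, for example when $\pi_v$ is unramified.

If $v$ is inert, $\pi_v$ and $\psi_v$ are unramified, and $\xi_v=1$, then
\[
\frac{\mathcal E_v(\xi)}{L(\half,\Pi_v)}=\prod_{(i,j)\in\Theta^+}\Big(1-\frac{\mu_i(\varpi_v)}{\mu_j(\varpi_v)\,q_v}\Big)^2 .
\]
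For an elliptic curve over $\Q$ with unit root $a$ at $p$, this is the familiar factor $(1-a^{-2})^2$.
\end{remark}

\begin{corollary}\label{cor:nonvanishing}
In Theorem \ref{thm:B}, take $F=\Q$ and $P=\{p\}$, with $p$ split, inert or ramified in $E$. Suppose that $\mathcal E_p(\xi_0)\,L(\half,\Pi\otimes\tilde\xi_0)\ne0$ for one character $\xi_0$ of finite order. Then
\[
L(\half,\Pi\otimes\tilde\xi_0\tilde\xi)\neq0
\]
for all but finitely many finite order characters $\xi$ of $\Gamma_P/\mathrm{torsion}\simeq\Z_p$.
\end{corollary}

\begin{proof}
By temperedness, the Euler factors at $p$ are finite and non-zero at $s=\half$. So the push-forward of $\xi_0\mathcal L_P(\Pi)$ to $\Z_p$ is a non-zero bounded measure. By the Weierstrass preparation theorem, it annihilates only finitely many characters.
\end{proof}

\end{document}
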